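\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{intropro}{Proposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\def\pp{{\mathbb P}}
\def\qq{{\mathbb Q}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\Z{{\mathcal Z}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title{Cox rings of nested Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a del Pezzo surface $S$ of degree $d$ and an integer
$n\geq 1$, we prove that the nested Hilbert scheme $S^{[n+1,n]}$
has finitely generated Cox ring if and only if $n\leq d-2$,
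and that in this case it is of Fano type.
For the projective plane this solves a problem of Ryan and Yang.
We also show that for any smooth projective surface
$S^{[n+1,n]}$ is not a Mori dream space when $n$ is large.
\end{abstract}

\maketitle

\section*{Introduction}
Let $S$ be a smooth complex projective surface and let
$S^{[n]}$ be the Hilbert scheme of its subschemes of length
$n\geq 1$. The {\em nested Hilbert scheme}
\[
 S^{[n+1,n]} := \{(Z',Z)\in S^{[n+1]}\times S^{[n]}\, :\, Z\subseteq Z'\}
\]
is a smooth projective variety of dimension $2n+2$
(see~\cite{Ch,ES}). A smooth projective variety $X$ with
$H^1(X,\Osh_X)=0$ is a {\em Mori dream space} if its {\em Cox ring}
\[
 \R(X) := \bigoplus_{D\in K}H^0(X,\Osh_X(D))
\]
is finitely generated, where $K$ is a group of divisors mapping
isomorphically onto a subgroup of finite index of $\Pic(X)$
(see~\cite{HK}). By~\cite[Corollary 1.3.2]{BCHM} this happens
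when $X$ is of {\em Fano type}, i.e. when $-(K_X+\Delta)$ is ample
for some klt pair $(X,\Delta)$ with $\Delta$ effective.

The Hilbert schemes of points of the plane, and more generally of
a del Pezzo surface, are Mori dream spaces for every $n$
(see~\cite{ABCH,BC}). Less is known in the nested case.
Nef cones have been studied in~\cite{RY,Yo}, and sections
of line bundles, for the affine plane, in~\cite{CGOT}.
Ryan and Yang~\cite[Problem 8.3]{RY} ask to determine whether
$(\pp^2)^{[n+1,n]}$ is a Mori dream space for $n\gg 0$.
Our main result answers this question for every $n$
and for every del Pezzo surface.

\begin{introthm}
\label{main:thm}
Let $S$ be a smooth del Pezzo surface of degree $d=K_S^2$
and let $n\geq 1$. Then the following are equivalent:
\begin{enumerate}
\item $S^{[n+1,n]}$ is of Fano type;
\item $S^{[n+1,n]}$ is a Mori dream space;
\item $n\leq d-2$.
\end{enumerate}
In particular $(\pp^2)^{[n+1,n]}$ is a Mori dream space
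if and only if $n\leq 7$.
\end{introthm}

The general fiber of $S^{[n+1,n]}\to S^{[n]}$ is the blowing-up
of $S$ at $n$ general points, and it is a del Pezzo surface up to
$n=d-1$. Thus finite generation fails one step earlier than
these fibers would predict. In all cases we detect the failure
by means of the following criterion.

\begin{intropro}
\label{main:propo}
Let $X$ be a smooth Mori dream space, let $f\colon U\to B$ be a proper
morphism from an open subset $U\subseteq X$ to a variety,
and let $F$ be the reduced fiber of $f$ over a closed point.
If the restriction to $F$ of a line bundle of $X$ is nef,
then it is semiample.
\end{intropro}

The proof passes to the fiber by inverting the classes of the
divisors which miss it, a technique used in~\cite{LU} for
the generic fiber. When $n\geq d$ we apply the criterion to
Zariski's example~\cite{Za} of a nef divisor which is not
semiample, and this argument gives a bound for any surface
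(see Corollary~\ref{cor:any}). When $n=d-1$ we apply it to a
morphism onto an open subset of the relative Picard scheme of
the anticanonical curves. For $n\leq d-2$ we write
$-K_S$ as a sum of two classes of rational curves, and we obtain
a klt boundary by averaging the corresponding
determinantal divisors over the symmetric group.

We proceed in five sections.
Section~\ref{sec:pre} gathers the facts we need on nested
Hilbert schemes and on singularities of pairs.
In Section~\ref{sec:det} we study determinantal divisors on
powers of a surface. Section~\ref{sec:pro} is devoted to
Proposition~\ref{main:propo} and to its two applications,
and Section~\ref{sec:thm} to Theorem~\ref{main:thm}.
Finally, in Section~\ref{sec:app}, we deal with universal families
and with some other surfaces.

\section{Preliminaries}
\label{sec:pre}

All varieties are defined over $\mathbb C$.
We use the additive notation for line bundles.

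\subsection{Nested Hilbert schemes}
Let us set $X_n := S^{[n+1,n]}$. There are morphisms
\[
 \phi\colon X_n\to S^{[n]},\qquad
 \psi\colon X_n\to S^{[n+1]},\qquad
 \rho\colon X_n\to S,
\]
which send $(Z',Z)$ to $Z$, to $Z'$ and to the support of
$\mathcal I_Z/\mathcal I_{Z'}$ respectively.
The morphism $\sigma := (\rho,\phi)\colon X_n\to S\times S^{[n]}$
is the blowing-up of the universal subscheme $\Z_n$, and
its exceptional divisor $E$ is irreducible (see~\cite{ES,Le}).
Since $\Z_n$ is reduced of codimension two, we have
\begin{equation}
\label{can}
 K_{X_n} = \sigma^*K_{S\times S^{[n]}}+E.
\end{equation}
The scheme $\Z_n$ is \'etale over the locus of reduced
subschemes. Hence, if $Z$ is reduced, $\phi^{-1}(Z)$ is the
blowing-up of $S$ along $Z$, and $E$ restricts to the sum
of the exceptional curves.
We denote by $\mathcal T$ the line bundle of $X_n$ with fibers
$\mathcal I_Z/\mathcal I_{Z'}$, that is the kernel of the
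surjection between the tautological bundles with fibers
$H^0(\Osh_{Z'})$ and $H^0(\Osh_Z)$.
We will also use the fact that the Hilbert--Chow morphism
$S^{[n]}\to S^{(n)} := S^n/\mathfrak S_n$ is crepant.

\subsection{Singularities of divisors}
We say that a $\qq$-divisor $D$ on a smooth variety $U$,
not necessarily effective, is {\em lc} (resp. {\em klt})
if all the discrepancies of $(U,D)$ are $\geq -1$ (resp. $>-1$).
An {\em lc center} of an lc divisor is the center of a divisorial
valuation of discrepancy $-1$. The following are immediate
consequences of the definitions and of generic smoothness
on a log resolution (see~\cite[\S 2.3]{KM}).
\begin{enumerate}
\item[(a)] A convex combination with positive weights of lc divisors
is lc, and each of its lc centers is an lc center of all of them.
\item[(b)] The restriction of an lc (resp. klt) divisor to a
general fiber of a morphism is lc (resp. klt).
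\item[(c)] If $W$ is an lc center of $D$, and $G$ is an effective
divisor defined near $w\in W$ and containing $W$, then $D+\epsilon G$
is not lc at $w$, for any $\epsilon>0$.
\end{enumerate}
The next two lemmas are standard.

\begin{lemma}
\label{fib}
Let $f\colon U\to B$ be a smooth morphism of smooth varieties
and let $w\in U$. Let $D$ be a $\qq$-divisor of $B$ which is lc at $f(w)$,
and let $\Theta$ be an effective $\qq$-divisor of $U$
whose restriction to the fiber through $w$ is defined and lc at $w$.
Then $f^*D+\Theta$ is lc at $w$.
\end{lemma}
\begin{proof}
After a base change by a log resolution of $D$, replacing
$D$ with its crepant pullback and $w$ with any point above it,
we can assume that $D\leq H_1+\dots+H_m$, where the $H_i$
are the hyperplanes of a system of local coordinates at $f(w)$.
The fiber through $w$ is the intersection of the divisors $f^*H_i$.
Applying $m$ times inversion of adjunction~\cite[Theorem 5.50]{KM},
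we see that $f^*(H_1+\dots+H_m)+\Theta$ is lc at $w$.
\end{proof}

\begin{lemma}
\label{multi}
Any effective divisor of multidegree $(1,\dots,1)$
on $(\pp^1)^m$ is lc.
\end{lemma}
\begin{proof}
In affine coordinates centered at a given point, the equation of
the divisor has degree at most one in each variable.
Rescaling the coordinates with general positive weights,
it degenerates to a squarefree monomial, which defines an lc divisor.
We conclude by applying Lemma~\ref{fib}, with $D=0$, and~(b)
to this degeneration.
\end{proof}

\section{Determinantal divisors}
\label{sec:det}

The boundary that we need in Theorem~\ref{main:thm}
is built from the following divisors, which are
familiar in the study of effective cones of Hilbert
schemes (see e.g.~\cite{ABCH}).

\begin{construction}
\label{con:det}
Let $M$ be a line bundle on a smooth projective surface $S$ and let
$V\subseteq H^0(S,M)$ be a subspace with basis $s_1,\dots,s_m$.
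We denote by $\Theta(V)$ the divisor of $S^m$ defined by
\[
 \det\big(s_i(z_j)\big) = 0,
\]
and we write $\Theta(M)$ when $V=H^0(S,M)$.
It is a symmetric divisor of class $M\boxtimes\dots\boxtimes M$,
and it contains all the diagonals $\{z_i=z_j\}$.
If $x\in S$ is not a base point of $V$, and $V_x\subseteq V$ is
the subspace of sections vanishing at $x$, then
\begin{equation}
\label{res}
 \Theta(V)|_{\{x\}\times S^{m-1}} = \Theta(V_x).
\end{equation}
If $x$ is a base point of $V$, let $S'\to S$ be the blowing-up at $x$
and let $V'$ be obtained from the pullback of $V$ by dividing
by the equation of the exceptional curve. Then $\Theta(V')$ is
the crepant pullback of $\Theta(V)$, so that
\begin{equation}
\label{blow}
 \Theta(V) \text{ is lc}
 \quad\Longleftrightarrow\quad
 \Theta(V') \text{ is lc}.
\end{equation}
\end{construction}

\begin{proposition}
\label{conic}
The divisor $\Theta(\Osh_{\pp^2}(2))\subseteq(\pp^2)^6$,
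of the sextuples of points which lie on a conic, is lc.
\end{proposition}
\begin{proof}
By Lemma~\ref{fib}, \eqref{res} and~\eqref{blow}, it is enough to show
that $\Theta(V)\subseteq(\mathbb F_1)^5$ is lc, where $V$ is the system
of conics through a point, on the blowing-up $\mathbb F_1$ of this point.
The elements of $V$ are the sections $u\,\ell(\theta)+v\,q(\theta)$,
where $\theta\colon\mathbb F_1\to\pp^1$ is the ruling, $(u:v)$ are
homogeneous coordinates on its fibers, and $\ell$, $q$ are binary
forms of degree one and two. Let $[ij]$ be the equation of the diagonal
$\{\theta_i=\theta_j\}$ of $B:=(\pp^1)^5$. By Laplace expansion
the equation of $\Theta(V)$ is
\[
 \sum \pm\, [ij]\,[kl]\,[km]\,[lm]\; u_iu_jv_kv_lv_m,
\]
where the sum is over the ten partitions
$\{1,\dots,5\}=\{i,j\}\cup\{k,l,m\}$.
Let $\mathfrak c\subseteq\Osh_B$ be the ideal generated by the ten
coefficients, and let $\mu\colon B'\to B$ be a log resolution of
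$\mathfrak c$, with $\mathfrak c\cdot\Osh_{B'}=\Osh_{B'}(-N)$.
The product of the coefficients is $\pm\prod_{i<j}[ij]^4$, and hence
\[
 N\leq\mu^*D,
 \qquad\text{where}\quad
 D := \frac25\sum_{i<j}\{\theta_i=\theta_j\}.
\]
The log canonical threshold of a reduced hyperplane arrangement
is the minimum, over its flats, of the codimension divided by the number
of hyperplanes containing the flat (see~\cite{Mu}).
Since $\frac25\binom k2\leq k-1$ for $1\leq k\leq 5$, the divisor $D$ is lc.
Therefore $N-K_{B'/B}$ is lc.

The crepant pullback of $\Theta(V)$ to $(\mathbb F_1)^5\times_BB'$
is the sum of the pullback of $N-K_{B'/B}$ and of an effective divisor
which contains no fiber of the projection to $B'$.
The latter cuts on each fiber $(\pp^1)^5$ a divisor of
multidegree $(1,\dots,1)$, so that the statement follows
from Lemmas~\ref{fib} and~\ref{multi}.
\end{proof}

\begin{construction}
\label{con:dec}
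Let $S$ be a del Pezzo surface of degree $d\geq 4$.
If $S$ is the blowing-up of $\pp^2$ at $r=9-d$ points, we denote
by $H$ the pullback of a line and by $R_1,\dots,R_r$
the exceptional curves. We define two line bundles $M_1$, $M_2$
and two integers $a$, $b$ as follows.
\[
\begin{array}{l|l|l|l}
 S & M_1 & M_2 & (a,b)\\
 \hline
 r\leq 4 & 2H-R_1-\dots-R_r & H & (5-r,2)\\
 \pp^1\times\pp^1 & \Osh(1,1) & \Osh(1,1) & (3,3)\\
 r=5 & 2H-R_1-\dots-R_4 & H-R_5 & (1,1)
\end{array}
\]
In each case $M_1$ and $M_2$ are base point free and
\[
 M_1+M_2=-K_S,\qquad h^0(M_1)=a+1,\qquad h^0(M_2)=b+1.
\]
Moreover $a+b=d-2$, $a\geq 1$ and $1\leq b\leq a+1$.
Given $x\in S$ we set $R(x):=R_j$ if $x\in R_j$, and
$R(x):=\emptyset$ if $x$ lies on none of the $R_j$
or if $S=\pp^1\times\pp^1$.
\end{construction}

\begin{lemma}
\label{lc}
Let $S$ be a del Pezzo surface of degree $d\geq 5$.
\begin{enumerate}
\item[(i)] The divisor $\Theta(M_1)\subseteq S^{a+1}$ is lc.
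\item[(ii)] Let $V=H^0(S,M_2)$, let $x,z\in S$, and let $G$ be an effective
divisor, possibly zero, defined near $z$ and not having
$R(x)$ as a component. Then, for small $\epsilon>0$, the divisor
$\Theta(V_x)+\epsilon\,(G\times S^{b-1})$ is lc
along $\{z\}\times S^{b-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\pp^1\times\pp^1$ statement (i) is a special case of
Lemma~\ref{multi}. Otherwise, let $p_1,\dots,p_r\in\pp^2$
be the points that we blow up. Since $r\leq 4$, they belong to the open
orbit of $\mathrm{PGL}_3$ in $(\pp^2)^r$. By Proposition~\ref{conic}
and~(b), the restriction of $\Theta(\Osh_{\pp^2}(2))$ to
$\{(p_1,\dots,p_r)\}\times(\pp^2)^{6-r}$ is then lc, and (i)
follows from~\eqref{res} and~\eqref{blow}.

Let us turn to (ii). For any subspace $V''\subseteq V$ of dimension
$b-1$, the divisor $\Theta(V'')\subseteq S^{b-1}$ is lc.
Indeed, either it is the total transform of a line, which is
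a reduced nodal curve, or it has multidegree $(1,1,1,1)$ in $(\pp^1)^4$.
The base scheme of $V_x$ is the curve $R(x)$ if this is not empty,
and it is the reduced point $x$ otherwise. Let $\pi\colon S'\to S$ be its
blowing-up and let $R'\subseteq S'$ be its preimage. The pullback of
$\Theta(V_x)$ to $S'\times S^{b-1}$ is
\[
 R'\times S^{b-1}+\Theta'.
\]
Since the moving part of $\pi^*V_x$ is base point free,
the restriction of $\Theta'$ to each fiber of the projection
to $S'$ is of the form $\Theta(V'')$.
By Lemma~\ref{fib} it remains to check that
$R'-K_{S'/S}+\epsilon\,\pi^*G$ is lc along $\pi^{-1}(z)$.
If $R(x)$ is empty this divisor equals $\epsilon\,\pi^*G$.
Otherwise it equals $R(x)+\epsilon G$, where $R(x)$ is smooth and
is not a component of $G$. In both cases it is lc for small $\epsilon$.
\end{proof}

\section{Proof of Proposition~\ref{main:propo}}
\label{sec:pro}

We first prove the criterion, and then we apply it to two
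different morphisms.

\begin{proof}[Proof of Proposition~\ref{main:propo}]
Let $L$ be a line bundle of $X$ which is nef on $F$, and let us fix
a point $y\in F$ and finitely many homogeneous generators of $\R(X)$.
Let $\Lambda\subseteq\Pic(X)_\qq$ be the subspace spanned by the prime
divisors disjoint from $F$, and let $\mathcal C_y$ be the sum of $\Lambda$ and of
the cone spanned by the degrees of the generators which
do not vanish at $y$. It is a rational polyhedral cone, and hence it is closed.

Let $A$ be an ample line bundle of $X$ and let $k\geq 1$.
Since $kL+A$ is ample on $F$, by~\cite[Th\'eor\`eme 4.7.1]{EGA}
it is ample on $U':=f^{-1}(B')$, for some affine neighborhood $B'$ of $f(F)$.
Thus a positive multiple of $kL+A$ has a section over $U'$
which does not vanish at $y$. The divisor of this section
on $X$ has the form $D'+D''$, where $D'$ is effective and misses $y$,
while $D''$ is supported on $X\setminus U'$, so that its class is in $\Lambda$.
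A multiple of $D'$ is defined by a homogeneous element of $\R(X)$.
If we write this element as a homogeneous polynomial in the generators,
one of its monomials does not vanish at $y$. This shows that
\[
 L+\tfrac1kA\in\mathcal C_y
 \qquad\text{for any } k\geq 1,
\]
and therefore $L\in\mathcal C_y$. In other words, a positive multiple of $L$
is linearly equivalent to the sum of an effective divisor which misses $y$
and of a divisor whose support misses $F$.
Hence $y$ is not in the stable base locus of $L|_F$.
Since $y$ is arbitrary, $L|_F$ is semiample.
\end{proof}

\begin{corollary}
\label{cor:any}
Let $S$ be a smooth projective surface and let $C\subseteq S$
be a smooth irreducible curve of positive genus with $C^2>0$.
Then $S^{[n+1,n]}$ is not a Mori dream space for any $n\geq C^2$.
\end{corollary}
\begin{proof}
Let $e:=C^2$. Since $\Pic^0(C)$ has positive dimension, we can choose
a reduced divisor $Z\subseteq C$ of degree $n$ such that
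$nC|_C-eZ$ is not torsion. The fiber $F:=\phi^{-1}(Z)$ is the
blowing-up $\pi\colon F\to S$ along $Z$. If $\tilde C$ is
the strict transform of $C$, the line bundle $L:=n\rho^*C-eE$ satisfies
\[
 L|_F = e\,\tilde C+(n-e)\,\pi^*C,
 \qquad
 L|_{\tilde C} = nC|_C-eZ.
\]
Since $\pi^*C$ is nef and $L\cdot\tilde C=0$, the restriction $L|_F$ is nef.
It is not semiample, because no positive multiple of
$L|_{\tilde C}$ has a non-zero section.
The statement follows from Proposition~\ref{main:propo}.
\end{proof}

\begin{proposition}
\label{border}
If $S$ is a del Pezzo surface of degree $d\geq 2$,
then $S^{[d,d-1]}$ is not a Mori dream space.
\end{proposition}
\begin{proof}
Let $M:=-K_S$, let $P\subseteq|M|$ be the open subset of smooth curves
and let $\mathcal C\to P$ be the universal curve, which has genus one.
Since $h^0(S,M)=d+1$, any $Z'\in S^{[d]}$ lies on a member of $|M|$.
Let $Y\subseteq S^{[d]}$ be the open subset where this member
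is unique and smooth. If $Z'\subseteq C$, with $C\in P$, the exact sequence
\[
 0\to\Osh_S\to\mathcal I_{Z'}(M)\to\Osh_C(M|_C-Z')\to 0
\]
and the vanishing of $H^1(S,\Osh_S)$ show that $Z'\in Y$ if and only if
$Z'\not\sim M|_C$. Therefore $Y$ is the preimage, via the Abel map
$\operatorname{Hilb}^d(\mathcal C/P)\to\Pic^d(\mathcal C/P)$,
of the complement $B$ of the section defined by $M$.
Setting $U:=\psi^{-1}(Y)\subseteq X_{d-1}$, we obtain a proper morphism
\[
 f\colon U\to Y\to B.
\]

Let us fix a point $(C,\mathcal L)\in B$ such that $M|_C-\mathcal L$
is not torsion. The variety
\[
 F := \{(x,Z')\in C\times|\mathcal L|\, :\, x\in Z'\}
\]
maps bijectively onto the corresponding fiber of $f$, via
$(x,Z')\mapsto(Z',Z'-x)$. The projection $\alpha\colon F\to C$
is a $\pp^{d-2}$-bundle, because $\mathcal L$ is base point free.
Let $\xi$ be the pullback to $F$ of $\Osh_{|\mathcal L|}(1)$.
On $C\times F$ we consider the graph $\Gamma$ of $\alpha$ and
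the universal divisor $\mathcal D$, whose class is $\mathcal L\boxtimes\xi$.
The two nested subschemes are $\mathcal D$ and $\mathcal D-\Gamma$, and the
normal bundle $\alpha^*T_C$ of $\Gamma$ is trivial. Hence
\[
 \mathcal T|_F = (\Gamma-\mathcal D)|_\Gamma = -\alpha^*\mathcal L-\xi.
\]
Let $N$ be the pullback to $X_{d-1}$ of an ample line bundle of $S^{(d)}$.
The morphism $|\mathcal L|\to S^{(d)}$ is injective, so that
$N|_F=k\xi$ for some integer $k>0$. Then
\[
 (k\mathcal T+N+k\rho^*M)|_F = k\,\alpha^*(M|_C-\mathcal L).
\]
This line bundle is numerically trivial, and it is not torsion since
$\alpha^*$ is injective. Thus $k\mathcal T+N+k\rho^*M$ is nef but not semiample
on a fiber of $f$, and we conclude by Proposition~\ref{main:propo}.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}
\label{sec:thm}

We need two more lemmas. Let $S$ be a del Pezzo surface of degree
$d\geq 4$, with the notation of Construction~\ref{con:dec}.
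We set $m:=a+b=d-2$ and we denote by $(x,z_1,\dots,z_m)$ the points of
$S\times S^m$. Given $J\subseteq\{1,\dots,m\}$, let $\pi_J$ be the projection
onto the coordinates $x$ and $z_J := (z_i)_{i\in J}$. For any subset $I$
of cardinality $a$, with complement $I^c$, we define
\[
 \Theta^I := \pi_I^*\,\Theta(M_1)+\pi_{I^c}^*\,\Theta(M_2),
 \qquad\text{and we set}\qquad
 \Theta := \binom ma^{-1}\sum_{|I|=a}\Theta^I.
\]

\begin{lemma}
\label{klt}
The divisor $\Theta$ is klt.
\end{lemma}
\begin{proof}
Suppose first that $d=4$, so that $m=2$. Given $x\in S$, let
$F_i$ be the member of the pencil $|M_i|$ through $x$. The curves $F_1$ and
$F_2$ are reduced and nodal. They have no common component, since
$M_1+M_2$ is ample, and no common node, since $M_1\cdot M_2=2$.
By~(a) the divisor $D:=\frac12(F_1+F_2)$ is klt. The restriction of $\Theta$
to $\{x\}\times S^2$ is $D\times S+S\times D$. Applying Lemma~\ref{fib} twice,
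we see that $(1+\epsilon)\Theta$ is lc along this fiber for small
$\epsilon>0$, which gives the statement.

From now on let $d\geq 5$. By Lemma~\ref{lc}, and Lemma~\ref{fib}
applied to $\pi_I$, each $\Theta^I$ is lc. Assume by contradiction
that $\Theta$ is not klt. By~(a) there is a subvariety $W$ which
is an lc center of all the $\Theta^I$. Let $w=(x,z_1,\dots,z_m)$ be a
general point of $W$, and let $W_J:=\pi_J(W)$ and $R:=R(x)$.
For any index $e$ we set $S_e:=R$ if $z_e\in R$, and $S_e:=S$ otherwise.
Since $w$ is general, the $e$-th coordinate of every point of $W$ lies in $S_e$.
We claim that
\begin{equation}
\label{prod}
 W_J = W_\emptyset\times\prod_{e\in J}S_e
 \qquad\text{whenever } |J|\leq a+1.
\end{equation}
By induction on $|J|$ it suffices to show that
$W_{I\cup\{e\}}=W_I\times S_e$ when $|I|=a$ and $e\notin I$.
If this is not the case, $W_{I\cup\{e\}}$ does not contain
$\{(x,z_I)\}\times S_e$. Then, near $(x,z_I,z_e)$, there is a regular function
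which vanishes on $W_{I\cup\{e\}}$ but not identically on
$\{(x,z_I)\}\times S_e$. Let $G$ be the pullback of its divisor
to a neighborhood of $w$. The restriction of $G$ to the fiber of $\pi_I$
through $w$ is the pullback, via the $e$-th projection, of a divisor
defined near $z_e$ which does not have $R$ as a component.
By Lemmas~\ref{lc} and~\ref{fib}, the divisor
$\Theta^I+\epsilon G$ is lc at $w$ for small $\epsilon>0$.
This contradicts~(c), and~\eqref{prod} follows.

Next we show that $S_e=S$ for any $e$. Otherwise, up to
renumbering, we have $S_1=R=R_j$. Let us take $I=\{1,\dots,a\}$.
By~\eqref{prod}, $x$ and $z_1$ are distinct points of $R$.
Since $M_1$ is base point free and $M_1\cdot R=1$, these two points impose
independent conditions on $|M_1|$, and a section vanishing at
both of them vanishes along $R$. By~\eqref{res} we get
\begin{equation}
\label{two}
 \Theta(M_1)|_{\{(x,z_1)\}\times S^{a-1}}
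 = \Theta(M_1-R)+\sum_{i=2}^a\{z_i\in R\},
\end{equation}
both sides being zero if $a=1$. The sections of $M_1-R$ correspond to
conics which are singular at the $j$-th blown-up point.
Such a conic has multiplicity exactly two there, so that
no non-zero section of $M_1-R$ vanishes along $R$.
Therefore $\Theta(M_1-R)$ does not contain $R^{a-1}$, and
a fortiori it does not contain $S_2\times\dots\times S_a$.
By~\eqref{prod} it misses $(z_2,\dots,z_a)$, so that at this point
the divisor~\eqref{two} is reduced with normal crossings.
Lemma~\ref{fib}, applied to the projection onto $(x,z_1)$
with $D=S\times R$, shows that $\Theta(M_1)+\{z_1\in R\}$ is lc at $(x,z_I)$.
Applying it again to $\pi_I$, together with Lemma~\ref{lc}\,(ii),
we deduce that $\Theta^I+\{z_1\in R\}$ is lc at $w$.
This contradicts~(c).

Finally, since $b\leq a+1$, formula~\eqref{prod} gives
$W_I=W_\emptyset\times S^a$ and $W_{I^c}=W_\emptyset\times S^b$.
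The line bundles $M_1$ and $M_2$ are base point free, so that by~\eqref{res}
these two varieties are not contained in $\Theta(M_1)$ and $\Theta(M_2)$
respectively. Hence $W$ is not contained in the support of
$\Theta^I$, which is absurd.
\end{proof}

\begin{lemma}
\label{descent}
Let $1\leq n\leq d-2$ and let $\Delta_1$, $\Delta_2$ be effective
$\mathfrak S_n$-invariant $\qq$-divisors of $S\times S^n$ such that:
\begin{enumerate}
\item[(i)] $\Delta_1+\Delta_2$ is klt and
$K_{S\times S^n}+\Delta_1+\Delta_2\sim_\qq 0$;
\item[(ii)] $\Delta_1$ has multiplicity at least one along each
diagonal $\{x=z_i\}$;
\item[(iii)] $\Delta_2$ is the pullback of an ample $\qq$-divisor of $S^n$.
\end{enumerate}
Then $X_n$ is of Fano type.
\end{lemma}
\begin{proof}
The quotient $S\times S^n\to S\times S^{(n)}$ is \'etale in codimension one,
and $\Delta_1$, $\Delta_2$ descend to effective $\qq$-Cartier divisors.
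Let $\Delta_1'$, $\Delta_2'$ be the pullbacks of the latter to $S\times S^{[n]}$.
By~\cite[Proposition 5.20]{KM}, and since the Hilbert--Chow morphism
is crepant, $\Delta_1'+\Delta_2'$ is klt and $\qq$-linearly equivalent
to $-K_{S\times S^{[n]}}$. The quotient is \'etale at the general point
of $\{x=z_i\}$, so that $\Delta_1'$ has multiplicity at least one
along $\Z_n$. Since $E$ is irreducible, $\sigma^*\Delta_1'-E$ is effective.
By~\eqref{can} the effective divisor
\[
 \Delta := (\sigma^*\Delta_1'-E)+\sigma^*\Delta_2'
\]
is klt and satisfies $K_{X_n}+\Delta\sim_\qq 0$.

Let us show that $\Delta$ is big. The general fiber of $\phi$ is a
del Pezzo surface of degree $d-n$, and $\Delta$ restricts to its
anticanonical class. On the other hand $\sigma^*\Delta_2'$ is the
pullback via $\phi$ of a big $\qq$-divisor of $S^{[n]}$.
Hence $\Delta+t\,\sigma^*\Delta_2'$ is big for $t\gg 0$, and so is the
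larger divisor $(1+t)\Delta$.
We can then write $\Delta\sim_\qq A+N$, with $A$ ample and $N$ effective.
For small rational $\epsilon>0$ the divisor $(1-\epsilon)\Delta+\epsilon N$ is klt,
and $-(K_{X_n}+(1-\epsilon)\Delta+\epsilon N)\sim_\qq\epsilon A$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
The implication $(1)\Rightarrow(2)$ is~\cite[Corollary 1.3.2]{BCHM}.
If $n\geq d$, then $X_n$ is not a Mori dream space by Corollary~\ref{cor:any},
applied to a smooth anticanonical curve. If $n=d-1$, the same holds by
Proposition~\ref{border}. This gives $(2)\Rightarrow(3)$.

It remains to prove $(3)\Rightarrow(1)$. If $d=3$, then $n=1$ and $X_1$
is the blowing-up of the diagonal of $S\times S$, where $S\subseteq\pp^3$
is a cubic surface. The line spanned by a subscheme of length two defines a
generically finite morphism from $X_1$ to the Grassmannian of lines of $\pp^3$.
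By~\eqref{can} the pullback of the Pl\"ucker class is $-K_{X_1}$.
Thus $-K_{X_1}$ is nef and big, so that $X_1$ is of Fano type.

Let now $d\geq 4$ and $m=d-2$. The divisor $\Theta$ is
$\mathfrak S_m$-invariant, and it has multiplicity at least one along
$\{x=z_i\}$, since each $\Theta^I$ contains this diagonal.
Any index belongs to a fraction $a/m$ of the subsets $I$, so that
\[
 -K_{S\times S^m}-\Theta\sim_\qq\sum_{i=1}^m z_i^*A,
 \qquad\text{where}\quad
 A := \frac bmM_1+\frac amM_2.
\]
The class $A$ is ample, because $M_1$ and $M_2$ are nef with ample sum.
Let $k>m$ be such that $kA$ is very ample, and let $G\in|kA|$ be general.
By Lemma~\ref{klt} and Bertini's theorem, $\Theta+\frac mk\,z_i^*G$ is klt
for any $i$. Averaging over $i$ and using~(a), we see that
\[
 \Delta_1 := \Theta,
 \qquad
 \Delta_2 := \frac1k\sum_{i=1}^m z_i^*G
\]
satisfy the hypotheses of Lemma~\ref{descent} for $n=m$.
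If $n<m$, by~(b) the same hypotheses are satisfied by their restrictions to
$S\times S^n\times\{(z_{n+1},\dots,z_m)\}$, for general $z_{n+1},\dots,z_m$.
In both cases $X_n$ is of Fano type.
\end{proof}

\section{Universal families and other surfaces}
\label{sec:app}

The universal subscheme $\Z_n\subseteq S\times S^{[n]}$ is a normal
variety (see~\cite{Fo}), so that we can consider its Cox ring,
graded by the divisor class group. Theorem~\ref{main:thm} decides
its finite generation too.

\begin{corollary}
\label{cor:univ}
Let $S$ be a del Pezzo surface of degree $d$ and let $n\geq 2$.
The Cox ring of $\Z_n$ is finitely generated if and only if $n\leq d-1$.
\end{corollary}
\begin{proof}
The morphism $(\rho,\psi)\colon X_{n-1}\to\Z_n$ is birational, and it is
injective outside $E$. At a general point $(Z',Z)$ of $E$ the scheme $Z'$
has length two at $\rho(Z',Z)$, so that $Z$ is determined by $Z'$ and
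by this point. Hence the morphism contracts no divisor, and the Cox rings of
$X_{n-1}$ and $\Z_n$ are isomorphic.
\end{proof}

Every smooth projective surface contains a curve as in
Corollary~\ref{cor:any}, for instance a general member of a sufficiently
ample linear system. Let us make the resulting bound explicit
for the remaining surfaces considered in~\cite{RY}.

\begin{example}
If $S$ is a K3 surface containing a smooth curve of genus $g\geq 2$,
then $S^{[n+1,n]}$ is not a Mori dream space for $n\geq 2g-2$.
If $S$ is the Hirzebruch surface $\mathbb F_e$ with $e\leq 1$,
then by Theorem~\ref{main:thm} the variety $S^{[n+1,n]}$ is a Mori dream space
exactly when $n\leq 6$. If $e\geq 2$, let $\Sigma\subseteq\mathbb F_e$ be a section
with $\Sigma^2=e$. A general member of $|2\Sigma|$ is a smooth curve of
genus $e-1$ and self-intersection $4e$, and therefore
$(\mathbb F_e)^{[n+1,n]}$ is not a Mori dream space for $n\geq 4e$.
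\end{example}

\end{document}
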